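\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vt}{\mathbf t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Characteristic polynomials of rational matrices]
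{Characteristic polynomials of matrices of Egyptian and Farey fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count $n\times n$ matrices with a prescribed characteristic polynomial whose
entries are fractions of height at most $H$. For Egyptian fractions we determine
the largest possible count in every dimension: it is of order $H^{n(n-1)/2}$, with
an extra factor $\log H$ for even $n$. We find all polynomials which attain this
order, prove an asymptotic formula for them, and save a power of $H$ for all other
polynomials. For arbitrary fractions, Afifurrahman, Kuperberg, Ostafe and
Shparlinski have obtained the exponent $n^2$ and predicted $n^2-n$. We prove their
prediction for $n=3$ and obtain the exponent $n^2-2n/3$ for $n\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up}
For a positive integer $H$, let
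\begin{align*}
\cF(H)&=\{a/b:~a,b\in\Z,\ |a|\le H,\ 1\le b\le H\},\\
\cE(H)&=\{1/a:~a\in\Z,\ 1\le |a|\le H\}
\end{align*}
be the sets of \emph{Farey} and \emph{Egyptian} fractions of height at most $H$.
Given a monic $f\in\Q[X]$ of degree $n$, we write $\cP_n(\Q;H,f)$ and
$\cP_n(\Z^{-1};H,f)$ for the sets of $n\times n$ matrices with characteristic
polynomial $f$ and with entries in $\cF(H)$ and in $\cE(H)$, respectively. We ask
how large these sets can be when $n$ is fixed, $H\to\infty$, and $f$ may vary
with $H$.

This question is due to Afifurrahman, Kuperberg, Ostafe and
Shparlinski~\cite{AKOS}. They have found the optimal exponents for $n=2$, in
particular
\begin{equation}\label{eq:n=2}
\#\cP_2(\Q;H,f)\le H^{2+o(1)},
\end{equation}
and for $n\ge3$ they have proved that
\begin{equation}\label{eq:old}
\#\cP_n(\Q;H,f)\le H^{n^2+o(1)},\qquad
\#\cP_n(\Z^{-1};H,f)\le H^{n^2/2+o(1)},
\end{equation}
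all uniformly in $f$, see~\cite[Theorems~2.3 and~2.6]{AKOS}. They also lower the
last exponent to $3$ if $n=3$, and by $1/(2n-2)$ if the trace is nonzero.
In~\cite[Section~2.3]{AKOS} they suggest that the right exponent for $\cF(H)$ is
$n^2-n$, and they note that for $\cE(H)$ even a conjecture is missing.

Here we find the exponent for $\cE(H)$ for every $n$, together with the extremal
polynomials and an asymptotic formula. For $\cF(H)$ we settle the first open case
$n=3$ and close two thirds of the gap in all higher dimensions.

\subsection{Motivation and approach}
For integer matrices and a fixed irreducible $f$, an asymptotic formula is due to
Eskin, Mozes and Shah~\cite{EMS}. Bounds which are uniform in $f$ have been given
by Habegger, Ostafe and Shparlinski~\cite{HOS} and by Browning, Gundlach and
Sawin~\cite{BGS}; see also~\cite{Hab,LSZ} for other recent work. Entries from
multiplicative groups of finite rank are treated in~\cite{BOS,MOS}. Results on
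integer matrices are of little help for our sets, since a common denominator of
the entries can be as large as $H^{n^2}$. To our knowledge, the bounds
of~\cite{AKOS} on characteristic polynomials have not been improved.

The bounds~\eqref{eq:old} come from viewing $\Tr A$ and $\Tr A^2$, where
$A=(x_{i,j})$, as linear forms in the diagonal entries and in the products
$x_{i,j}x_{j,i}$. We keep this idea of~\cite{AKOS}, but we also use the other
coefficients of $f$. By a theorem of Friedland~\cite{Fri}, the entries off the
diagonal leave only finitely many choices for the diagonal. A $p$-adic version of
this fact shows that a prime in a diagonal denominator has to occur at least twice
off the diagonal.

For Egyptian fractions this already gives the right exponent, by an argument which
goes back to Karatsuba~\cite{Kar}. To obtain an asymptotic formula, we treat common
factors of the denominators as independent variables, in the spirit of the work of
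Konyagin and Korolev~\cite{KK} on sums of reciprocals. We show that almost every
matrix we count lies in an affine space of dimension $n(n-1)/2$ on which the
characteristic polynomial is constant. We then describe these spaces by means of
Gerstenhaber's theorem~\cite{Ger} on spaces of nilpotent matrices.

For Farey fractions and $n=3$ we slice the set of matrices into conics. The primes
for which our congruence estimates are too weak turn out to ramify in the quadratic
field attached to the conic. This makes rational points on the conic sparse, by
exactly the factor we need.

\subsection{Notation}
We always put
\[
N=n(n-1)/2.
\]
The constants implied by $O$, $\ll$ and $\asymp$, and the rate of decay of $o(1)$
as $H\to\infty$, may depend on $n$ but not on $f$. The letter $p$ is reserved for
primes, $\nu_p$ is the $p$-adic valuation, and $y$ is \emph{$p$-integral} if
$\nu_p(y)\ge0$. For $y=u/v$ in lowest terms, with $v\ge1$, we put $\den y=v$ and
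$\hgt y=\max\{|u|,v\}$.

In all proofs we may assume that $\cP_n(\Q;H,f)\ne\emptyset$, so the coefficients
of $f$ have height $H^{O(1)}$. Let $F$ be $6$ times their least common denominator.
We call a prime \emph{regular} if it does not divide $F$, and we write $\rad^* m$
for the product of the regular primes dividing $m$. For a matrix $A$ with
characteristic polynomial $f$, the traces $\Tr A^k$ depend only on $f$ and are
$p$-integral for all regular $p$.

\section{Main results}

\subsection{Bounds for $\Q$}

\begin{theorem}\label{thm:Q}
Uniformly over $f\in\Q[X]$,
\[
\#\cP_n(\Q;H,f)\le
\begin{cases}
H^{6+o(1)},&\text{if } n=3,\\
H^{n^2-2n/3+o(1)},&\text{if } n\ge4.
\end{cases}
\]
\end{theorem}

\subsection{Asymptotic formulas for $\Z^{-1}$}
For $n\ge3$ let
\[
\kappa_n=2^{2n-3}\binom n2\left(\frac{4\zeta(2n-3)}{\zeta(2n-2)}-2\right),
\]
and define $C_1=1$, $C_2=24/\pi^2$ and $C_n=\kappa_nC_{n-2}$. We also put
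\[
\eta=\frac1{6N+9}.
\]
The following is our main result.

\begin{theorem}\label{thm:E}
There is an absolute constant $c$ such that for $n\ge2$ the following holds
uniformly over $f\in\Q[X]$.
\begin{itemize}
\item If $n$ is even and $f=X^n$, then
\[
\#\cP_n(\Z^{-1};H,f)=C_nH^{N}(\log H+c)+O\left(H^{N-\eta+o(1)}\right).
\]
\item If $n$ is odd and $f=X^{n-1}(X-\lambda)$ with $\lambda\in\cE(H)$, then
\[
\#\cP_n(\Z^{-1};H,f)=C_nH^{N}+O\left(H^{N-\eta+o(1)}\right).
\]
\item In all other cases,
\[
\#\cP_n(\Z^{-1};H,f)\le H^{N-\eta+o(1)}.
\]
\end{itemize}
\end{theorem}

For $n=2$ the leading term is that of~\cite[Theorem~2.6]{AKOS}. Note that for odd
$n$ the nilpotent matrices fall under the last case.

\subsection{On the tightness of the bounds}
Theorem~\ref{thm:E} shows that the uniform bound
\[
\#\cP_n(\Z^{-1};H,f)\ll H^{n(n-1)/2}
\begin{cases}\log H,&\text{if $n$ is even},\\ 1,&\text{if $n$ is odd},\end{cases}
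\]
holds and is best possible. We have not tried to optimise $\eta$.

Triangular matrices give $\#\cP_n(\Q;H,f)\gg H^{n^2-n}$ whenever all roots of $f$
lie in $\cF(H)$, as observed in~\cite{AKOS}. Hence the exponent in
Theorem~\ref{thm:Q} is optimal for $n=3$. For $n\ge4$ we do not reach the predicted
exponent $n^2-n$, which remains open; see Section~\ref{sec:comm}.

The term $o(1)$ cannot be dropped from this prediction. Indeed, the nilpotent
matrices
\[
\frac ab\begin{pmatrix}rs&-r^2\\ s^2&-rs\end{pmatrix},\qquad
1\le s\le r,\quad 1\le a\le H/r^2,\quad 1\le b\le H,
\]
with $\gcd(r,s)=\gcd(a,b)=1$, are distinct, and there are $\gg H^2\log H$ of them.
Using them as the diagonal blocks of a block triangular matrix, we obtain
\[
\#\cP_n(\Q;H,X^n)\gg H^{n^2-n}(\log H)^{\lfloor n/2\rfloor}.
\]

\section{Preliminary results}

\subsection{Integers with prescribed prime divisors}
The following standard estimate, see~\cite[Lemma~3.2]{AKOS}, contains the usual
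bound on the divisor function.

\begin{lemma}\label{lem:rad}
Let $1\le m,U\le H^{O(1)}$. At most $H^{o(1)}$ positive integers $u\le U$ are
composed only of primes dividing the integer $m$.
\end{lemma}

\subsection{Some facts about matrices}
The finiteness in the next result is due to Friedland~\cite{Fri}. The bound $n!$
then follows from B\'ezout's theorem.

\begin{lemma}\label{lem:Fri}
There are at most $n!$ complex $n\times n$ matrices with given off-diagonal entries
and a given characteristic polynomial.
\end{lemma}

We also need a local version.

\begin{lemma}\label{lem:cycle}
Let $(x_{i,j})$ be a rational matrix whose characteristic polynomial has
$p$-integral coefficients, and suppose that $\min_i\nu_p(x_{i,i})=-m<0$. Then there
are $k\ge2$ distinct indices $i_1,\ldots,i_k$ with
\[
\nu_p(x_{i_1,i_2}x_{i_2,i_3}\cdots x_{i_k,i_1})\le -km.
\]
\end{lemma}

\begin{proof}
Suppose not. Let $h$ be the number of $i$ with $\nu_p(x_{i,i})=-m$. We expand the
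sum of the principal $h\times h$ minors and decompose each permutation into cycles.
The product of these $h$ diagonal entries has valuation $-hm$, and every other term
has a larger valuation. So the sum is not $p$-integral. But up to sign it is a
coefficient of the characteristic polynomial.
\end{proof}

Finally, we recall the theorem of Gerstenhaber~\cite{Ger} over $\Q$.

\begin{lemma}\label{lem:Ger}
A linear space of nilpotent matrices in $\Q^{n\times n}$ has dimension at most $N$.
If its dimension is $N$, it is conjugate over $\Q$ to the space of strictly upper
triangular matrices.
\end{lemma}

\subsection{Counting solutions to some equations and congruences}

\begin{lemma}\label{lem:lin}
Let $k=O(1)$ and $\alpha\in\Q$. Let $v_i\le U_i$, $i=1,\ldots,k$, be positive
integers, and let $M$ divide $L=\lcm[v_1,\ldots,v_k]$. There are
$O(U_1\cdots U_k/M)$ integer vectors with $|u_i|\le U_i$ such that
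$\sum_i u_i/v_i-\alpha$ is $p$-integral for all $p\mid M$.
\end{lemma}

\begin{proof}
The map $(u_i)\mapsto\sum_i u_i/v_i$ is a surjective homomorphism from
$\prod_i\Z/v_i\Z$ to $L^{-1}\Z/\Z$. Our condition prescribes the $p$-components of
the image for $p\mid M$, so it holds for a proportion at most $1/M$ of the residue
classes. Each class contains $O(\prod_i U_i/v_i)$ of the vectors.
\end{proof}

\begin{lemma}\label{lem:prod}
Uniformly over $\alpha\in\Q$, with all variables in $\cF(H)$,
\begin{itemize}
\item[(i)] $x_1x_2=\alpha$ has at most $H^{2+o(1)}/\hgt\alpha$ solutions;
\item[(ii)] $x_1x_2+x_3x_4=\alpha$ has at most $H^{4+o(1)}/\den\alpha$ solutions.
\end{itemize}
\end{lemma}

\begin{proof}
Part~(i) is trivial for $\alpha=0$. Otherwise write $\alpha=u/v$ and $x_i=a_i/b_i$
in lowest terms. Then $a_1a_2=gu$ and $b_1b_2=gv$ for a positive integer
$g\le H^2/\hgt\alpha$, and we apply Lemma~\ref{lem:rad}.

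In~(ii), the least common denominator $L\le H^4$ of $x_1x_2$ and $x_3x_4$ is a
multiple of $\den\alpha$. Given $L$, we fix the two denominators, and dyadic ranges
for the two heights, in $H^{o(1)}$ ways. By Lemma~\ref{lem:lin} and part~(i) there
are then at most $H^{4+o(1)}/L$ solutions. It remains to sum over $L$.
\end{proof}

The next lemma says that a conic has few points of small denominator when the
associated quadratic field has a large discriminant.

\begin{lemma}\label{lem:conic}
Let $D$ be a squarefree integer, $M$ a nonzero integer and $Q\ge1$, with
$|D|,|M|,Q\le H^{O(1)}$. The equation $r^2-Ds^2=M$ has at most
\[
\left(1+Q|D|^{-1/2}\right)H^{o(1)}
\]
solutions in rational numbers $r,s$ which are of size $H^{O(1)}$ and have a common
denominator $q\le Q$.
\end{lemma}

\begin{proof}
If $D=1$, then $(qr-qs)(qr+qs)=q^2M$, which has $H^{o(1)}$ solutions for each $q$.

Now let $D\ne1$ and $\xi=r+s\sqrt D$. We denote conjugation in $\Q(\sqrt D)$ by a
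bar, so $\xi\bar\xi=M$. Let $\fa$ be the denominator ideal of $\xi$, which divides
$q$. If $\xi$ has valuation $-k<0$ at a prime ideal, then it has valuation at least
$k$ at the conjugate ideal. Hence $\fa$ and $\bar\fa$ are coprime, so
$\Nm\fa\le Q$, and
\[
(\xi)=\fb\,\bar\fa\,\fa^{-1}
\]
with an integral ideal $\fb$ of norm $|M|$. We fix $\fb$ and a dyadic range for
$|\xi|$, which can be done in $H^{o(1)}$ ways, and we choose one solution $\xi_0$
with these data. Let $\fa_0$ be its denominator ideal.

By Hilbert's Theorem~90, $\xi/\xi_0=\bar\omega/\omega$ for some
$\omega\in\Q(\sqrt D)^*$. The fractional ideal $\omega(\fa\bar\fa_0)^{-1}$ is
invariant under conjugation. After multiplying $\omega$ by a rational number, we
may therefore assume that it is a product $\fr$ of distinct ramified primes. We fix
$\fr$ in $H^{o(1)}$ ways and put $\fc=\fr\bar\fa_0$. Then
\[
\omega\in\fc,\qquad |\omega\bar\omega|\le Q\Nm\fc,\qquad |\omega|\asymp|\bar\omega|.
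\]
Under the Minkowski embedding, $\fc$ is a plane lattice of covolume
$\asymp|D|^{1/2}\Nm\fc$, and $\omega$ lies in a disc of area $O(Q\Nm\fc)$ centred at
the origin. Either the lattice points of this disc lie on one line, or there are
$O(Q|D|^{-1/2})$ of them. Since $\xi$ depends only on the line $\Q\omega$, the
result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:Q}}

\subsection{The case $n=3$: set-up}
Let $f=X^3-c_1X^2+c_2X-c_3$ and $A=(x_{i,j})\in\cP_3(\Q;H,f)$. We put
$d_i=x_{i,i}$ and
\begin{gather*}
y_1=x_{2,3}x_{3,2},\qquad y_2=x_{1,3}x_{3,1},\qquad y_3=x_{1,2}x_{2,1},\\
z=x_{1,2}x_{2,3}x_{3,1},\qquad z'=x_{1,3}x_{3,2}x_{2,1}.
\end{gather*}
Then
\begin{equation}\label{eq:f}
f(X)=\prod_{i=1}^3(X-d_i)-\sum_{i=1}^3y_i(X-d_i)-z-z',\qquad zz'=y_1y_2y_3.
\end{equation}
In particular, $d_1+d_2+d_3=c_1$ and
\begin{equation}\label{eq:sigma}
y_1+y_2+y_3=\sigma,\qquad\text{where}\quad \sigma=d_1d_2+d_1d_3+d_2d_3-c_2.
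\end{equation}
By~\eqref{eq:f}, the numbers $d_i$ and $y_i$ leave at most two choices for
$(z,z')$. We write
\[
b_i=\den d_i,\qquad R=\rad^*(b_1b_2b_3).
\]
By Lemma~\ref{lem:rad}, each $R\le H^3$ comes from at most $H^{o(1)}$ triples
$(b_1,b_2,b_3)$.

\begin{lemma}\label{lem:diag}
Fix $b_1,b_2,b_3$ and a divisor $R_0$ of $R$. There are at most $H^{2+o(1)}/R_0$
diagonals $(d_1,d_2,d_3)$ with $\nu_p(\sigma)\ge-1$ for all $p\mid R_0$.
\end{lemma}

\begin{proof}
Let $p\mid R_0$ and $m=\max_i\nu_p(b_i)$. The residues $\theta_i$ of $p^md_i$
modulo $p$ are not all zero, and their first two elementary symmetric functions
vanish. Hence $\theta_1^2+\theta_1\theta_2+\theta_2^2=0$ and
$\theta_1\theta_2\ne0$. So $p\mid b_2$, and for a given $d_1$ the numerator of
$d_2$ lies in at most two classes modulo $p$. Since $R_0\le b_2\le H$, and since
$d_1,d_2$ determine $d_3$, the result follows.
\end{proof}

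\subsection{The case $n=3$: a zero off the diagonal}
After conjugating by a permutation matrix, we may assume that $x_{1,2}=0$.

If $x_{1,3}x_{3,2}=0$, then the first row or the second column vanishes off the
diagonal. Its diagonal entry is a root of $f$, and this root determines the
characteristic polynomial of the complementary $2\times2$ block. Only two further
entries remain, so~\eqref{eq:n=2} gives at most $H^{6+o(1)}$ matrices.

If $x_{1,3}x_{3,2}\ne0$, then by~\eqref{eq:f} the other entries determine
$x_{2,1}$, and we have $y_1+y_2=\sigma$. We fix $b_1,b_2,b_3$ and the product $R_0$
of the primes $p\mid R$ with $p\nmid\den\sigma$. By Lemmas~\ref{lem:diag}
and~\ref{lem:prod}(ii), there are at most
\[
\frac{H^{2+o(1)}}{R_0}\cdot\frac{H^{4+o(1)}}{R/R_0}=\frac{H^{6+o(1)}}R
\]
matrices. Summation over $R$ gives $H^{6+o(1)}$.

\subsection{The case $n=3$: reduction to conics}
We now assume that $y_1y_2y_3\ne0$. For $\{i,j,k\}=\{1,2,3\}$, let $q_k$ be the
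product of the regular primes $p\nmid R$ with
\[
\nu_p(y_i)=\nu_p(y_j)=-1\qquad\text{and}\qquad\nu_p(y_k)\ge0.
\]
After conjugating by a permutation matrix, we may assume that
\begin{equation}\label{eq:q3}
q_3\ge\max\{q_1,q_2\}.
\end{equation}
We define
\[
\alpha=\sigma-y_3,\qquad \beta=c_3-d_1d_2d_3+d_3y_3+d_2\alpha,\qquad\delta=d_1-d_2.
\]
These numbers depend only on the diagonal and on $y_3$. By~\eqref{eq:f} we have
$y_2=\alpha-y_1$ and $z+z'=\beta+\delta y_1$, and also
\begin{equation}\label{eq:fg}
f(X)=(X-d_3)g(X)-\alpha(X-d_2)-\beta,
\end{equation}
where $g(X)=(X-d_1)(X-d_2)-y_3$. From
\[
(z-z')^2=(\beta+\delta y_1)^2-4y_3y_1(\alpha-y_1)
\]
we obtain, by completing the square,
\begin{equation}\label{eq:conic}
(\Delta y_1+\gamma)^2-\Delta(z-z')^2=\Theta,
\end{equation}
where
\[
\Delta=\delta^2+4y_3,\qquad\gamma=\beta\delta-2\alpha y_3,\qquad
\Theta=4y_3(\alpha^2y_3-\alpha\beta\delta-\beta^2).
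\]

We first count the matrices with $\Delta\Theta=0$. We claim that for these, $d_3$
leaves $O(1)$ choices for $\alpha$, and that
\begin{equation}\label{eq:b3}
\rad^* b_3\mid\den\alpha.
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $\Delta=0$, then $g$ has the double root $(c_1-d_3)/2$. The coefficient of
$X$ in~\eqref{eq:fg} gives $\alpha=(c_1-d_3)(c_1+3d_3)/4-c_2$. This implies the
claim, as $2$ and $3$ are not regular.
\item If $\Theta=0$ and $\alpha\ne0$, then $\lambda=d_2-\beta/\alpha$ is a root of
$g$, and hence of $f$. Dividing~\eqref{eq:fg} by $X-\lambda$, we get
$\alpha=-h(d_3)$, where $h=f/(X-\lambda)$. The polynomial $h$ is monic and quadratic,
with $p$-integral coefficients for all regular $p$, and the claim follows.
\item If $\Theta=\alpha=0$, then $\beta=0$. So $f(d_3)=0$ and $\rad^*b_3=1$.
\end{itemize}
Fix $b_1,b_2,b_3$ and put $R_0=R/\rad^*b_3$. For $p\mid R_0$ the sum $d_1+d_2$ is
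$p$-integral. Thus $R_0\mid b_2$, and $d_1$ determines the numerator of $d_2$
modulo $R_0$. Hence there are $O(H^2/R_0)$ diagonals. For each of them, the equation
$y_1+y_2=\alpha$, together with~\eqref{eq:b3} and Lemma~\ref{lem:prod}(ii), leaves at
most $H^{4+o(1)}/\rad^*b_3$ choices for $x_{1,3},x_{3,1},x_{2,3},x_{3,2}$. Then $y_3$
is known, and $(z,z')$ determines $x_{1,2}$ and $x_{2,1}$. This gives at most
$H^{6+o(1)}/R$ matrices, and again $H^{6+o(1)}$ after summation over $R$.

\subsection{The case $n=3$: nondegenerate conics}
It remains to treat the case $\Delta\Theta\ne0$. We write
\[
\den y_1=w_1q_2q_3,\qquad\den y_2=w_2q_1q_3,\qquad\den y_3=w_3q_1q_2,
\]
and put $S=\rad^*(b_1b_2b_3w_1w_2w_3)$. The $w_i$ are coprime to $q_1q_2q_3$.

We fix $S$, $q_1$ and $q_2$, but not $q_3$. We then fix all $b_i$ and $w_i$, and
dyadic ranges
\[
Y\le\hgt y_3<2Y,\qquad Q\le q_3<2Q,
\]
in at most $H^{o(1)}$ ways. It suffices to show that these data arise from at most
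\begin{equation}\label{eq:goal}
\frac{H^{6+o(1)}}{Sq_1q_2}
\end{equation}
matrices, since we can then sum over $S,q_1,q_2\le H^{O(1)}$.

Let $W=\lcm[w_1,w_2,w_3]$ and $V=\lcm[w_1,w_2]$, and let $R_0$ be the product of the
primes $p\mid R$ with $p^2\nmid W$. We choose the matrix in four steps.

\emph{The diagonal.} By~\eqref{eq:sigma} and Lemma~\ref{lem:diag}, there are at most
$H^{2+o(1)}/R_0$ choices.

\emph{The number $y_3$.} For all $p\mid w_3$, the number
$V(\sigma-y_3)=V(y_1+y_2)$ is $p$-integral. Thus the numerator of $y_3$ lies in one
class modulo $w_3/\gcd(w_3,V)=W/V$. As $W/V\le w_3<2Y$, there are $O(YV/W)$ choices.

\emph{The numbers $y_1$ and $y_2$.} The coefficients of~\eqref{eq:conic} are now
fixed, and they have height $H^{O(1)}$. Write $\Delta=D\rho^2$ with a squarefree
integer $D$ and $\rho\in\Q$. For $p\mid q_1q_2$ we have $\nu_p(\delta)\ge0$ and
$\nu_p(4y_3)=-1$, so $\nu_p(\Delta)=-1$. Therefore
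\[
q_1q_2\mid D.
\]
Let $E\le H^{O(1)}$ be a common denominator of $\Delta/(w_1q_2)$, $\gamma$ and
$\Theta$. The numbers $r=E(\Delta y_1+\gamma)$ and $s=E\rho(z-z')$ satisfy
$r^2-Ds^2=E^2\Theta$. We have $q_3r\in\Z$, hence $D(q_3s)^2\in\Z$, and so
$q_3s\in\Z$. By Lemma~\ref{lem:conic} and~\eqref{eq:q3}, there are at most
$Q(q_1q_2)^{-1/2}H^{o(1)}$ choices for $r$. Each of them determines $y_1$ and $y_2$.

\emph{The entries.} There are at most two choices for $(z,z')$. After this, $A$ is
determined by $(x_{1,2},x_{2,1})$ together with either $(x_{2,3},x_{3,2})$ or
$(x_{1,3},x_{3,1})$. By Lemma~\ref{lem:prod}(i), the number of choices is at most
\[
\frac{H^{4+o(1)}}{Y\max\{\den y_1,\den y_2\}}\le
\frac{H^{4+o(1)}}{YQ\,(w_1w_2q_1q_2)^{1/2}}.
\]

Multiplying the four bounds, we obtain at most
\[
\frac{H^{6+o(1)}}{R_0Kq_1q_2},\qquad\text{where}\quad K=\frac{W(w_1w_2)^{1/2}}{V},
\]
matrices. So it remains to check that $R_0K\ge S$. For a prime $p$, put
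$e_i=\nu_p(w_i)$ and $e=\max\{e_1,e_2,e_3\}$. The exponent of $p$ in $K$ is
\[
e-|e_1-e_2|/2\ge e/2\ge0.
\]
Now let $p\mid S$. If $e\ge2$, this exponent is at least $1$. If $e\le1$ and
$p\mid R$, then $p\mid R_0$. Finally, let $e=1$ and $p\nmid R$. Then $\sigma$ is
$p$-integral, so by~\eqref{eq:sigma} at least two of the $e_i$ equal $1$. Since
$p\nmid q_1q_2q_3$, all three equal $1$, and the exponent is $1$. This
proves~\eqref{eq:goal} and completes the case $n=3$.

\subsection{The case $n\ge4$}
Let $A=(x_{i,j})\in\cP_n(\Q;H,f)$, with $x_{i,j}=a_{i,j}/b_{i,j}$ in lowest terms.
For an unordered pair $e=\{i,j\}$ of distinct indices, put $y_e=x_{i,j}x_{j,i}$.
Then
\begin{equation}\label{eq:tr}
\sum_{i=1}^nx_{i,i}=\Tr A,\qquad \sum_{i=1}^nx_{i,i}^2+2\sum_ey_e=\Tr A^2.
\end{equation}
Let $\cI$ be the set of pairs with $y_e\ne0$. For $e=\{i,j\}\in\cI$ we write
$y_e=u_e/v_e$ in lowest terms, so that for some positive integer $g_e$,
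\begin{equation}\label{eq:ge}
a_{i,j}a_{j,i}=g_eu_e,\qquad b_{i,j}b_{j,i}=g_ev_e,\qquad |u_e|,v_e\le H^2/g_e.
\end{equation}

We fix $\cI$, the numbers $g_e\le H^2$ for $e\in\cI$, and the two entries of each
pair outside $\cI$. Each such pair of entries can be chosen in $O(H^2)$ ways. Put
\[
U=\prod_{e\in\cI}H^2/g_e.
\]
The sum of $U$ over all these choices is at most $H^{n^2-n+o(1)}$. Hence it is
enough to show that each choice arises from at most $UH^{n/3+o(1)}$ matrices.

Let $G$ be the product of $F$, of all $g_e$, and of the denominators of the fixed
entries. Let $R$ be the product of the primes $p\nmid G$ dividing some $b_{i,i}$,
and let $S$ be the product of the primes $p\nmid GR$ dividing some $v_e$. By
Lemma~\ref{lem:rad}, $R$ and $S$ leave at most $H^{o(1)}$ choices for all $b_{i,i}$
and $v_e$. We fix these as well, and we let $T$ be the number of corresponding
matrices. We claim that
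\begin{equation}\label{eq:T}
T\le\frac US\min\left\{1,\frac{H^n}{R^3}\right\}H^{o(1)}.
\end{equation}
The minimum is at most $H^{n/3}/R$, so summing~\eqref{eq:T} over $R,S\le H^{O(1)}$
proves the theorem. In proving~\eqref{eq:T} we may assume that $T>0$.

For the first bound, we choose the diagonal last. By~\eqref{eq:tr}, the sum
$\sum_ey_e$ is $p$-integral for all $p\mid S$. So Lemma~\ref{lem:lin} gives $O(U/S)$
choices for the $u_e$. By~\eqref{eq:ge}, each leaves $H^{o(1)}$ choices for the
off-diagonal entries, and Lemma~\ref{lem:Fri} then leaves $O(1)$ diagonals.

For the second bound, we choose the diagonal first. For $p\mid R$ put
\[
m_p=\max_i\nu_p(b_{i,i})\ge1,\qquad \ell_p=\max_{e\in\cI}\nu_p(v_e).
\]
By Lemma~\ref{lem:cycle}, $p$ divides an off-diagonal denominator. As $p\nmid G$,
this gives $\ell_p\ge1$. Consider the vectors of residues of the $a_{i,i}$ modulo
$p^{\nu_p(b_{i,i})}$, $i=1,\ldots,n$. We show that the proportion of vectors which
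can occur is at most $2p^{\ell_p-3}$.

Since $\Tr A$ is $p$-integral, this proportion is at most $p^{-m_p}$. This is enough
unless $m_p=\ell_p=1$. In that case $p$ divides $b_{i,i}$ for $k\ge2$ indices, and
by~\eqref{eq:tr} the corresponding residues $\theta_i$ of $px_{i,i}$ satisfy
\[
\sum\theta_i\equiv\sum\theta_i^2\equiv0\pmod p.
\]
As $p$ is odd, this system has at most $2p^{k-2}$ solutions, as required.

By the Chinese remainder theorem, and since $b_{i,i}\le H$, there are at most
$H^{n+o(1)}\prod_{p\mid R}p^{\ell_p-3}$ diagonals. Each of them determines
$\sum_ey_e$. By Lemma~\ref{lem:lin} it therefore leaves
$O\bigl(US^{-1}\prod_{p\mid R}p^{-\ell_p}\bigr)$ choices for the $u_e$. Together
with~\eqref{eq:ge}, this gives the second bound in~\eqref{eq:T} and concludes the
proof.

\section{Proof of Theorem~\ref{thm:E}}

We say that an $n\times n$ matrix $A$ with nonzero rational entries is
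\emph{bordered along} a pair $\{i,j\}$ if there are nonzero vectors
$\vu,\vv\in\Q^n$, supported on $\{i,j\}$, with
\[
A\vu=0,\qquad\vv^TA=0,\qquad\vv^T\vu=0.
\]
We show that few matrices in $\cP_n(\Z^{-1};H,f)$ are not bordered, and then we
count the bordered ones by induction.

\subsection{Prime divisors of the denominators}
Let $E_{i,j}$ denote the matrix units. A \emph{pattern} is a matrix of one of the
following two types.
\begin{itemize}
\item Type~I: $E_{i,j}+E_{k,l}$, where $i\ne j$, $k\ne l$ and $\{i,j\}\ne\{k,l\}$.
\item Type~II on $\{i,j\}$: $E_{i,i}+E_{j,j}+hE_{i,j}+(2-h)E_{j,i}$, where $i<j$ and
$h\in\{0,1,2\}$.
\end{itemize}

\begin{lemma}\label{lem:pattern}
Let $A=(1/a_{i,j})\in\cP_n(\Z^{-1};H,f)$ and let $p$ be a regular prime dividing
some $a_{i,j}$, possibly with $i=j$. Then either the matrix $(\nu_p(a_{i,j}))$ is a
pattern, or $p^3\mid\prod_{i\ne j}a_{i,j}$.
\end{lemma}

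\begin{proof}
Put $x_{i,j}=1/a_{i,j}$ and suppose that $\sum_{i\ne j}\nu_p(a_{i,j})\le2$.

If $p$ divides no $a_{i,i}$, then $\sum_{i<j}x_{i,j}x_{j,i}$ is $p$-integral, because
$\Tr A^2$ is. One term of this sum is not $p$-integral, hence at least two are not,
and we have a pattern of type~I.

Otherwise Lemma~\ref{lem:cycle} applies, and necessarily $m=1$ and $k=2$. So all
$px_{l,l}$ are $p$-integral, and $\nu_p(a_{i,j}a_{j,i})=2$ for some $i\ne j$. The
product of the entries of $pA$ along any other cycle of length at least $2$ is
divisible by $p$. Reducing the characteristic polynomial of $pA$ modulo $p$, we get
\[
X^n\equiv\left((X-px_{i,i})(X-px_{j,j})-p^2x_{i,j}x_{j,i}\right)
\prod_{l\ne i,j}(X-px_{l,l}).
\]
Hence $p\nmid a_{l,l}$ for $l\ne i,j$, and $px_{i,i}\equiv-px_{j,j}\pmod p$. This
gives a pattern of type~II.
\end{proof}

\subsection{Monomial families with a constant characteristic polynomial}

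\begin{lemma}\label{lem:family}
Let $A=(x_{i,j})$ have nonzero rational entries, and let $\cL$ be a set of patterns.
With independent variables $\vt=(t_\tau)_{\tau\in\cL}$, define the matrix $A(\vt)$ by
\[
x_{i,j}(\vt)=x_{i,j}\prod_{\tau\in\cL}t_\tau^{\tau_{i,j}}.
\]
If no off-diagonal entry of $A(\vt)$ is constant, and the characteristic polynomial
of $A(\vt)$ does not depend on $\vt$, then $A$ is bordered.
\end{lemma}

\begin{proof}
We first find an affine space of dimension $N$ through $A$ on which the
characteristic polynomial is constant. Both $\Tr A(\vt)$ and $\Tr A(\vt)^2$ are
constant, so in each of them the monomials containing a given variable must cancel.

Suppose that $\cL$ contains a pattern of type~II on $\{i,j\}$. Then
\[
x_{j,j}(\vt)=-x_{i,i}(\vt),\qquad x_{i,j}(\vt)x_{j,i}(\vt)=-x_{i,i}(\vt)^2.
\]
Hence all variables in the principal $2\times2$ block on $\{i,j\}$ belong to patterns
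of type~II on $\{i,j\}$, and they occur nowhere else. If the pattern with $h=1$ lies
in $\cL$, its variable multiplies the block by an arbitrary scalar. Otherwise the
patterns with $h=0$ and $h=2$ both lie in $\cL$, and giving their variables a common
value $t$ multiplies the block by $t^2$.

Now let $\{i,j\}$ be any other pair. Some pattern of type~I in $\cL$ links it to a
pair $\{k,l\}$, and then
\[
x_{i,j}(\vt)x_{j,i}(\vt)=-x_{k,l}(\vt)x_{l,k}(\vt).
\]
So every variable which occurs in one of these two pairs occurs in both, and nowhere
else. The corresponding patterns are the edges of a bipartite graph with parts
$\{(i,j),(j,i)\}$ and $\{(k,l),(l,k)\}$. This graph has no isolated vertex, and so,
having two vertices in each part, it has a perfect matching. We keep the two
variables of this matching.

Setting all unused variables equal to $1$, we obtain a decomposition
\[
A=A_0+B_1+\cdots+B_N
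\]
into matrices with pairwise disjoint supports. Here $A_0$ is diagonal, and the
support of each $B_h$ is either a principal $2\times2$ block or a set of two
off-diagonal positions. Moreover, the characteristic polynomial of $A_0+\sum_hs_hB_h$
does not depend on $s_1,\ldots,s_N$, since a polynomial which is constant after
substitutions $s_h=t_h^2$ is itself constant. Taking the terms of degree $k$ in the
trace of the $k$-th power, we find that $\Tr\left(\sum_hs_hB_h\right)^k=0$ for all
$k\ge1$. Hence the span $\cW$ of $B_1,\ldots,B_N$ consists of nilpotent matrices.

By Lemma~\ref{lem:Ger}, there is a nonzero $\vu\in\Q^n$ such that
\begin{equation}\label{eq:u}
\cW\vu=0\qquad\text{and}\qquad\vu\vw^T\in\cW\quad\text{whenever}\quad\vw^T\vu=0.
\end{equation}
Let $J$ be the support of $\vu$. No column vanishes identically on $\cW$, so
$\#J\ge2$. Take $i\in J$ and restrict the $i$-th rows of the matrices of $\cW$ to the
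columns in $J$. By~\eqref{eq:u}, the resulting space has dimension $\#J-1$. On the
other hand, it is spanned by the restrictions of the $B_h$. These have disjoint
supports, and those which are nonzero have at least two nonzero coordinates, being
orthogonal to $\vu$. Thus $\#J-1\le\#J/2$, and so $J=\{i,j\}$ for some $j\ne i$.

In particular, some $B_h$ is nonzero at both $(i,i)$ and $(i,j)$, so it is the
principal block of $A$ on $J$. Hence $A_0\vu=0$, and therefore $A\vu=0$. This block
is nilpotent with kernel spanned by $(u_i,u_j)^T$, so its columns are multiples of
this vector. For $k\notin J$, the matrix $u_iE_{i,k}+u_jE_{j,k}$ lies in $\cW$
by~\eqref{eq:u}. It has only two nonzero entries, so it is a multiple of a single
$B_h$. Thus $(x_{i,k},x_{j,k})$ is also a multiple of $(u_i,u_j)$. It follows that
$\vv^TA=0$ for a nonzero $\vv$ supported on $J$ and orthogonal to $\vu$.
\end{proof}

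\subsection{Matrices which are not bordered}

\begin{lemma}\label{lem:few}
For $n\ge2$, at most $H^{N-\eta+o(1)}$ matrices in $\cP_n(\Z^{-1};H,f)$ are not
bordered.
\end{lemma}

\begin{proof}
Let $A=(1/a_{i,j})$ be such a matrix. For a pattern $\tau$, let $q_\tau$ be the
product of the regular primes $p$ with $(\nu_p(a_{i,j}))=\tau$. Then
\[
a_{i,j}=c_{i,j}\prod_\tau q_\tau^{\tau_{i,j}}
\]
with integers $c_{i,j}$. We fix, in $H^{o(1)}$ ways, powers $Z$ and $Q_\tau$ of $2$
with
\[
Z\le\prod_{i\ne j}|c_{i,j}|<2Z,\qquad Q_\tau\le q_\tau<2Q_\tau,
\]
and we put $Q=\prod_\tau Q_\tau$. By Lemma~\ref{lem:pattern}, the product of the
regular primes dividing some entry of $(c_{i,j})$ is at most $(2Z)^{1/3}$. So
Lemma~\ref{lem:rad} leaves at most $Z^{1/3}H^{o(1)}$ choices for the matrix
$(c_{i,j})$. There are $Q$ choices for the $q_\tau$. The off-diagonal entries of each
pattern sum to $2$, so
\begin{equation}\label{eq:Q}
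Q^2\le\prod_{i\ne j}|a_{i,j}/c_{i,j}|\le H^{2N}/Z.
\end{equation}
Let $\cL$ be the set of patterns with $Q_\tau\ge H^\eta$. We distinguish two cases.

Suppose first that for some $k\ne l$ we have $\tau_{k,l}=0$ for all $\tau\in\cL$. The
sum of $\tau_{k,l}$ over all patterns is $(2N-2)+3$, so
$|a_{k,l}/c_{k,l}|\ll H^{(2N+1)\eta}$. We also have
$|c_{k,l}|\le\min\{2Z,H\}\ll Z^{1/3}H^{2/3}$. The first inequality in~\eqref{eq:Q} now
gives
\[
Q^2\ll H^{(2N+1)\eta}\,\frac{H^{2N-1}|c_{k,l}|}{Z}\ll H^{2N-1/3+(2N+1)\eta}Z^{-2/3}.
\]
By the definition of $\eta$, this means that $Z^{1/3}Q\ll H^{N-\eta}$, as required.

In the remaining case, we fix $(c_{i,j})$ and the $q_\tau$ with $\tau\notin\cL$, and
we replace $1/q_\tau$ by a variable $t_\tau$ for each $\tau\in\cL$. Up to a scaling of
the variables, the resulting matrix is the matrix $A(\vt)$ of Lemma~\ref{lem:family},
and none of its off-diagonal entries is constant. As $A$ is not bordered, some
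coefficient of its characteristic polynomial is not constant. Thus the numbers
$1/q_\tau$, $\tau\in\cL$, satisfy a nontrivial polynomial equation of degree $O(1)$,
which depends only on $f$ and the fixed data. They range over a grid whose sides have
at least $H^\eta$ elements. By the Schwartz--Zippel lemma, only a proportion
$O(H^{-\eta})$ of the grid satisfies the equation. By~\eqref{eq:Q}, this case gives at
most
\[
Z^{1/3}QH^{-\eta+o(1)}\le H^{N-\eta+o(1)}
\]
matrices.
\end{proof}

\subsection{Counting bordered matrices}
Let $A$ be bordered along $\{1,2\}$. Its entries are nonzero, so $\vu$ and $\vv$ are
unique up to scalars and have two nonzero coordinates each. Omitting the zero
coordinates, we normalise them as
\[
\vu=(1/r,1/s)^T,\qquad\vv=(1/s,-1/r)^T,
\]
with coprime integers $r\ge1$ and $s\ne0$. Then $A\vu=0$ and $\vv^TA=0$ hold exactly
when
\begin{equation}\label{eq:border}
A=\left(\begin{array}{c|ccc}
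\vu\vv^T/m&\vu/m_3&\cdots&\vu/m_n\\ \hline
\vv^T/m_3'&&&\\
\vdots&&A'&\\
\vv^T/m_n'&&&
\end{array}\right)
\end{equation}
for some nonzero rationals $m,m_k,m_k'$. Such a matrix preserves the flag
$\Q\vu\subseteq\vv^\perp\subseteq\Q^n$, and it acts on the successive quotients as $0$,
$A'$ and $0$. So its characteristic polynomial is $X^2$ times that of $A'$.

Put $M=\max\{r,|s|\}$. Since $\gcd(r,s)=1$, the entries outside $A'$ lie in $\cE(H)$
if and only if $m,m_k,m_k'$ are nonzero integers with $|m|\le H/M^2$ and
$|m_k|,|m_k'|\le H/M$. The number $\psi(M)$ of pairs $(r,s)$ with a given $M$ is $2$
for $M=1$ and $4\varphi(M)$ for $M\ge2$. Hence the entries outside $A'$ can be chosen
in
\[
B_n(H)=2^{2n-3}\sum_{M\le H}\psi(M)\left\lfloor\frac H{M^2}\right\rfloor
\left\lfloor\frac HM\right\rfloor^{2n-4}
\]
ways. For $n\ge3$, removing the integer parts changes the product by
$O\left((H/M)^{2n-4}\right)$. Since
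$\sum_M\varphi(M)M^{-k}=\zeta(k-1)/\zeta(k)$ for $k>2$, we obtain
\begin{equation}\label{eq:Bn}
\binom n2B_n(H)=\kappa_nH^{2n-3}+O\left(H^{2n-4}\log H\right).
\end{equation}
For $n=2$ we have $B_2(H)=2\sum_{mM^2\le H}\psi(M)$, with $m\ge1$. We apply the
hyperbola method, splitting at $m=M=H^{1/3}$, and use
\[
\sum_{M\le x}\psi(M)=\frac{12}{\pi^2}x^2+O(x\log 2x).
\]
With an absolute constant $c$, this gives
\begin{equation}\label{eq:B2}
B_2(H)=\frac{24}{\pi^2}H(\log H+c)+O\left(H^{2/3}\log H\right).
\end{equation}

We also need to bound the overlaps. If the matrix~\eqref{eq:border} is bordered along
a second pair $\{k,l\}$, say with $l\ge3$, then its $k$-th and $l$-th columns are
proportional. So $x_{1,l}=x_{1,k}x_{l,l}/x_{l,k}$, and $m_l$ is determined by $A'$ and
the other parameters. For each $A'$ the number of such matrices is
\begin{equation}\label{eq:overlap}
O\Bigl(\sum_{M\le H}\psi(M)\frac H{M^2}\Bigl(\frac HM\Bigr)^{2n-5}\Bigr)
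=O\left(H^{2n-4}\right).
\end{equation}

\subsection{Concluding the proof}
For $n=2$ all bordered matrices are nilpotent, so the theorem follows from
Lemma~\ref{lem:few} and~\eqref{eq:B2}. For $n=1$, the set
$\cP_1(\Z^{-1};H,X-\lambda)$ has one element if $\lambda\in\cE(H)$ and is empty
otherwise. For $n\ge3$, Lemma~\ref{lem:few}, \eqref{eq:Bn} and~\eqref{eq:overlap} give
\begin{align*}
\#\cP_n(\Z^{-1};H,f)
={}&\kappa_nH^{2n-3}\left(1+O\left(\frac{\log H}H\right)\right)
\#\cP_{n-2}(\Z^{-1};H,f/X^2)\\
&+O\left(H^{N-\eta+o(1)}\right),
\end{align*}
where the first term is absent unless $X^2\mid f$. Since
$N=(n-2)(n-3)/2+2n-3$, and since $\eta$ decreases with $n$, the theorem follows by
induction.

\section{Comments}\label{sec:comm}

The main question we leave open is whether $\#\cP_n(\Q;H,f)\le H^{n^2-n+o(1)}$ for
$n\ge4$. The first bound in~\eqref{eq:T} shows that this is true if the denominators on
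the diagonal are prescribed, for example if the diagonal is integral. More generally,
the matrices with $Z\le R<2Z$ contribute at most
\[
H^{n^2-n+o(1)}\min\{Z,H^n/Z^2\}.
\]
So our loss comes from $R$ of size about $H^{n/3}$, as happens when each prime is shared
by three diagonal denominators.

Any bound with an exponent $n^2-n+o(n)$, as $n\to\infty$, would already give the full
conjecture. Indeed, block triangular matrices show that for fixed $k$,
\[
\#\cP_{kn}(\Q;H,f^k)\gg H^{k(k-1)n^2}\left(\#\cP_n(\Q;H,f)\right)^k,
\]
and one can compare exponents and let $k\to\infty$.

For Egyptian fractions, it would be interesting to find the order of magnitude in the
last case of Theorem~\ref{thm:E}, especially for irreducible $f$.

\begin{thebibliography}{99}

\bibitem{AKOS} M. Afifurrahman, V. Kuperberg, A. Ostafe and I. E. Shparlinski,
`Statistics of ranks, determinants and characteristic polynomials of rational
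matrices', \emph{Forum Math.}; arXiv:2401.10086.

\bibitem{BOS} S. Bhakta, A. Ostafe and I. E. Shparlinski, `Systems of equations with
elements of finitely generated groups and with linear recurrence sequences',
\emph{Preprint}, 2026, arXiv:2610.07227.

\bibitem{BGS} T. Browning, F. Gundlach and W. Sawin, `Counting matrices with given
characteristic polynomial', \emph{Preprint}, 2026, arXiv:2610.18226.

\bibitem{EMS} A. Eskin, S. Mozes and N. Shah, `Unipotent flows and counting lattice
points on homogeneous varieties', \emph{Ann. of Math.} \textbf{143} (1996), 253--299.

\bibitem{Fri} S. Friedland, `Matrices with prescribed off-diagonal elements',
\emph{Israel J. Math.} \textbf{11} (1972), 184--189.

\bibitem{Ger} M. Gerstenhaber, `On nilalgebras and linear varieties of nilpotent
matrices, I', \emph{Amer. J. Math.} \textbf{80} (1958), 614--622.

\bibitem{Hab} P. Habegger, `Counting integral matrices with given cubic characteristic
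polynomial', \emph{Preprint}, 2026, arXiv:2610.34973.

\bibitem{HOS} P. Habegger, A. Ostafe and I. E. Shparlinski, `Integer matrices with a
given characteristic polynomial and multiplicative dependence of matrices',
arXiv:2203.03880.

\bibitem{Kar} A. A. Karatsuba, `Analogues of Kloosterman sums', \emph{Izv. Math.}
\textbf{59} (1995), 971--981.

\bibitem{KK} S. V. Konyagin and M. A. Korolev, `Irreducible solutions of an equation
involving reciprocals', \emph{Sb. Math.} \textbf{208} (2017), 1818--1834.

\bibitem{LSZ} C. Luo, X. Song and Y. Zeng, `Invariant flags and integral matrices with
prescribed characteristic polynomial', \emph{Preprint}, 2026, arXiv:2611.23031.

\bibitem{MOS} A. Manning, A. Ostafe and I. E. Shparlinski, `Counting matrices over
finite rank multiplicative groups', \emph{Pacific J. Math.} \textbf{340} (2026),
no.~1; arXiv:2502.07100.

\end{thebibliography}

\end{document}
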